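\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\case}[1]{\medskip\noindent{\sc #1.}}

\begin{document}

\begin{center}
{\bf\large HAMILTON DECOMPOSITIONS OF ABELIAN CAYLEY GRAPHS\\ WITH LARGE BLOCK CUTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Alspach's conjecture on Hamilton decompositions is proved for every connected
Cayley graph of valency at least $8$ on a finite abelian group in which the
edge cuts around cosets exceed the valency by an absolute constant factor.
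The group may have even order, and the connection set need not be minimal.
\end{abstract}

\section{Introductory remarks}

In 1984, Alspach \cite{A84} asked whether the edges of every connected Cayley
graph of even valency on a finite abelian group can be partitioned into
Hamilton cycles. The positive answer is now known as Alspach's conjecture.
It holds for valency $4$ \cite{BFM}, and for valency $6$ in many cases,
including all groups of odd order \cite{D06,W14,WLK}. For arbitrary valency,
Liu proved it for minimal generating sets in groups of odd order \cite{L96},
and under a stronger minimality assumption in groups of even order \cite{L03}.
It is also known for Paley graphs \cite{ABD}, for groups of order $p^2$ with
$p$ prime \cite{ABK}, and for large dense robust expanders \cite{KO}.
Closest in spirit to this paper is the work of Erde, Lehner and Pitz
\cite{ELP}, who decomposed one-ended abelian Cayley graphs with generators of
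infinite order into spanning double rays.

Let $X=\Cay(A,S)$ and let $K$ be a proper subgroup of $A$. The cosets of $K$
are blocks of imprimitivity for the translations, and exactly
$|K|\,|S\setminus K|$ edges leave each block. A Hamilton decomposition needs
at least $|S|$ such edges. We prove the conjecture when this requirement is
met with a constant factor to spare.

\begin{theorem}\label{the:main}
There is an absolute constant $C$ with the following property. Let
$X=\Cay(A,S)$ be a connected Cayley graph of valency $|S|\ge8$ on a finite
abelian group. If
\begin{equation}\label{cut}
|K|\,|S\setminus K|\ge C|S|
\end{equation}
for every proper subgroup $K$ containing an element of $S$, then $X$ has a
Hamilton decomposition.
\end{theorem}

\begin{corollary}
A connected Cayley graph $\Cay(A,S)$ of valency at least $8$ on a finite
abelian group has a Hamilton decomposition in each of the following cases:
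\begin{itemize}
\item[(i)] every element of $S$ has order at least $C|S|$;
\item[(ii)] every element of $S$ has order at least $2C$, and every proper
subgroup misses at least $2C$ elements of $S$.
\end{itemize}
\end{corollary}

Indeed, (i) gives (\ref{cut}) at once. For (ii), note that either
$|S\setminus K|\ge|S|/2$ or $|K|>|S|/2$. The theorem does not settle the whole
conjecture. It leaves out generators of small order, connection sets
concentrated in a subgroup in which they are dense, and valency $6$. The
constant $C$ comes from a compactness argument and is not computed.

Our plan resembles the two-way analysis that Kutnar and Maru\v si\v c
\cite{KM} used for vertex-transitive graphs of order $4p$, which combines
block systems with the quotient by a semiregular automorphism. Here each
generator is a semiregular automorphism whose orbits carry cycles. These cycles
are joined along a spanning tree of the quotient, and a chain of block systems
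tells us which tree to take. This is done in Section~\ref{sec:quot}.

Two cycles are joined by switching colours on a square, as in \cite{L94,ELP}.
Such a switch also alters a second $2$-factor, and this is the main difficulty.
In Section~\ref{sec:local} we show that, with four generators at hand, the
effect of a switch on one $2$-factor can be obtained without harming any
other. The proof is a calculation modulo $2$ in Brauer's diagram algebra
\cite{B37}. Its starting point, that two of the three ways of reconnecting
four ends are good, goes back to Kotzig \cite{K68}. Linear relations modulo $2$
among such reconnections were used by Cygan, Kratsch and Nederlof \cite{CKN}.

\section{Preliminary observations}

Groups are abelian and written additively, $S=-S$, and cycles are identified
with their edge sets. Suppose that $S$ contains no involution. We select one
element from each pair $\{s,-s\}$ and call the selected elements
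{\em colours}. In the {\em standard colouring} the edge $\{g,g+s\}$ has colour
$s$. Translation by $s$ is a semiregular automorphism $\gamma_s$, and the edges
of colour $s$ form a $2$-factor $F_s$ with one cycle on each orbit of
$\gamma_s$. The {\em $(s,t)$-cell at $g$} is the $4$-cycle
$g,g+s,g+s+t,g+t$. To {\em switch} it is to interchange its two colours.

We need the following standard form of the Lov\'asz Local Lemma.

\begin{proposition}\label{pro:lll}
{\rm(\cite{AS})} Let each event $E$ of a finite family be mutually independent
of the events outside a subfamily $D(E)$ containing $E$. If the probabilities
in each $D(E)$ sum to at most $1/4$, then with positive probability none of the
events occurs.
\end{proposition}

Let $L$ be a finite nonempty set of {\em lines}, each with a left and a right
end. A {\em diagram} is a perfect matching of these ends. The product $DD'$ is
formed by gluing the right ends of $D$ to the left ends of $D'$, and is $0$ if
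a closed loop appears. The diagrams thus span an algebra over $\mathbb F_2$.
For a perfect matching $\mu$ of the ends, put $\chi_\mu(D)=1$ if $\mu\cup D$ is
a single cycle, and $\chi_\mu(D)=0$ otherwise, and extend linearly.

The maps $D\mapsto\chi_\mu(DD')$ and $D\mapsto\chi_\mu(D'D)$ are again zero or
of the form $\chi_{\mu'}$. Hence the common kernel of the $\chi_\mu$ is an
ideal, and we let $\B(L)$ be the quotient. For the same reason, adding straight
lines defines a homomorphism $\B(L)\to\B(L')$ for $L\subseteq L'$. For infinite
$L$ we take the direct limit. We write $[P,Q]=PQ+QP$.

For distinct lines $\ell,\ell'$, the {\em rung} $a(\ell,\ell')$ is the diagram
that matches their two left ends, matches their two right ends, and leaves all
other lines straight. We put $a(\ell,\ell)=1$, but do not call this a rung. Two
rungs are {\em adjacent} if they have exactly one line in common. Clearly rungs
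have square $0$, and nonadjacent rungs commute.

\begin{lemma}\label{lem:rel}
The following hold in $\B(L)$.
\begin{itemize}
\item[(i)] The diagram that transposes $\ell$ and $\ell'$ equals
$1+a(\ell,\ell')$.
\item[(ii)] If $a$ and $b$ are adjacent rungs, then $[a,b]=1$, and so $aba=a$.
\item[(iii)] If $\ell_0,\ell_1,\dots,\ell_m=\ell_0$ are lines, then
$\sum_{i<m}a(\ell_i,\ell_{i+1})=m\cdot1$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) we may take $|L|=2$. There are three diagrams, and $\chi_\mu(D)=1$ for
the two with $D\ne\mu$.

For (ii) take $|L|=3$. Then $\chi_\mu(D)=1$ exactly when $\mu$ and $D$ have no
common pair. The diagrams $1,ab,ba$ form a $1$-factorization of a copy of
$K_{3,3}$ on the six ends. The matching $\mu$ contains one or three edges of
this $K_{3,3}$, and therefore meets one or three of the diagrams. Thus
$\chi_\mu(1+ab+ba)=0$.

For (iii) put $\tau(\ell,\ell')=1+a(\ell,\ell')$. If $\ell,\ell',\ell''$ are
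distinct, $a=a(\ell,\ell')$ and $b=a(\ell',\ell'')$, then
$\tau(\ell,\ell'')=(1+a)(1+b)(1+a)=a+b$ by (i) and (ii). So
$\tau(\ell,\ell'')=\tau(\ell,\ell')+\tau(\ell',\ell'')$, which is also true if
the lines are not distinct. Summing gives (iii).
\end{proof}

\section{Analysis with respect to the relations among four generators}
\label{sec:local}

In this section $\Lambda$ is an abelian group generated by four colours of
infinite order, distinct up to sign, and $Y$ is the corresponding infinite
Cayley graph. Two colours are {\em parallel} if they have a common nonzero
multiple, and {\em independent} otherwise. If $\Lambda$ has rank $1$, we choose
signs so that every colour $s$ has a positive image $\sigma(s)$, its
{\em slope}, in $\Lambda/T\cong\ZZ$, where $T$ is the torsion subgroup.
A change of sign only exchanges left and right in what follows.

The {\em $s$-lines} are the cosets of $\la s\ra$, directed by $s$. Let $\B_s$
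be the algebra on the set of $s$-lines, and let $\B=\bigotimes_s\B_s$. We regard
each $\B_s$ as a subalgebra of $\B$. For a colour $t\notin\la s\ra$, the
elements $a(\ell,\ell+t)\in\B_s$ are the {\em rungs of colour $s$ and type
$(s,t)$}. From now on only rungs of this form are considered.

A {\em recolouring} $\rho$ of $Y$ differs from the standard colouring on
finitely many edges and has two edges of each colour at each vertex. Choose
one segment on each of finitely many $s$-lines so that the segments contain all
changed $s$-edges. The edges that $\rho$ colours $s$ pair up the ends of these
segments. This gives an element of $\B_s$, which we take to be $0$ if these
edges also contain a cycle. The product of the four elements is the
{\em operator} of $\rho$.

Let $\R\subseteq\B$ be the span of all operators, and call its elements
{\em realizable}. Then $1\in\R$, and $\R$ is invariant under translations. So
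if one rung of some type is realizable, then all are, and we call the type
realizable. This section is devoted to the following result.

\begin{proposition}\label{pro:local}
Every rung is realizable.
\end{proposition}

We first record two operators.

\medskip\noindent
(O1) Switching the $(s,t)$-cell at $g$ has operator $ab$, where
$a=a(g+\la s\ra,g+t+\la s\ra)$ and $b=a(g+\la t\ra,g+s+\la t\ra)$. This is also
true if $t\in\la s\ra$. In that case the switch just reverses a segment of an
$s$-line, and $a=1$.

\medskip\noindent
(O2) Suppose that two edge-disjoint cells have their $t$-edges on the same two
distinct $t$-lines, and occur in opposite orders on these lines. Then switching
both gives the factor $1$ in $\B_t$, because the two lines merely exchange the
segments between the cells.

\begin{lemma}\label{lem:prod}
If $P\in\R\cap\B_s$ and $Q\in\R$, then $PQ,QP\in\R$. If $\Lambda$ has rank $1$,
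then $\R$ is a subalgebra of $\B$.
\end{lemma}

\begin{proof}
Write $P$ and $Q$ as sums of operators of recolourings, and translate those for
$P$ by $ms$ with $|m|$ large. This does not change $P$. Each translated
recolouring $\rho'$ can be combined with each recolouring $\rho$ for $Q$.
If $t$ is independent of $s$, they affect no common $t$-line. Otherwise, on the
common $t$-lines, the changes of $\rho'$ all follow or all precede those of
$\rho$. So the factors in $\B_t$ multiply, in an order that depends only on $t$
and on the sign of $m$. Summing over all pairs $(\rho,\rho')$ gives $QP$ for
$m>0$ and $PQ$ for $m<0$.

In rank $1$, translate instead by a large positive common multiple of all
colours. This fixes every line, so the argument works for all $P\in\R$.
\end{proof}

In particular, let $b$ be a rung of colour $t$ adjacent to a realizable rung
$\bar b$, and let $Q$ involve only the other colours. Then $[Qb,\bar b]=Q$, so
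\begin{equation}\label{strip}
Qb\in\R\quad\Longrightarrow\quad Q\in\R.
\end{equation}

\begin{lemma}\label{lem:cancel}
Let $x,\bar x$ and $y,\bar y$ and $w,\bar w$ be three pairs of adjacent rungs,
with rungs from different pairs commuting. Let $Q_1,Q_2\in\B$ commute with
$\bar x,\bar y,w,\bar w$. Suppose that $\R$ is closed under multiplication on
either side by $\bar xw$, $\bar x\bar w$, $\bar yw$ and $\bar y\bar w$. If
$Q_1xyQ_2\in\R$, then $Q_1Q_2\in\R$.
\end{lemma}

\begin{proof}
The commutator with $\bar xw$ gives $Q_1wyQ_2\in\R$. The commutator of this
with $\bar y\bar w$ is $Q_1(\bar yy\,\bar ww+y\bar y\,w\bar w)Q_2$. Repeat with
$w$ and $\bar w$ interchanged. The sum of the two results is
$Q_1[y,\bar y][w,\bar w]Q_2=Q_1Q_2$.
\end{proof}

The next recolouring has an operator that mixes products of even and odd
numbers of rungs. It is what allows us to treat groups of even order.

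\begin{lemma}\label{lem:twist}
Let $z,t,u$ be colours such that every integer relation among them has even
coefficients. Switch the $(z,t)$-cells at $0$ and at $z+u$, and then interchange
the colours $z$ and $u$ on the $4$-cycle $z,z+t,z+t+u,z+u$. The operator of this
recolouring is
$$e(1+f)e'\cdot bb'\cdot h.$$
Here $e,f,e'$ join the $z$-lines through $0$ and $t$, through $t$ and $t+u$, and
through $u$ and $t+u$, respectively. The rungs $b,b'$ join the $t$-lines through
$0$ and $z$, and through $z+u$ and $z+u+z$, and $h$ is a rung of type $(u,t)$.
\end{lemma}

\begin{proof}
By the assumption on relations, the four $z$-lines are distinct, and so are
the four $t$-lines and the two $u$-lines involved. The factors in $\B_t$ and
$\B_u$ are then as stated. Let $\ell_g$ be the $z$-line through $g$. Colour $z$
joins the left ends of $\ell_0$ and $\ell_t$, and the right ends of $\ell_u$ and
$\ell_{t+u}$. It joins the left ends of $\ell_u$ and $\ell_{t+u}$ to the right
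ends of $\ell_0$ and $\ell_t$, respectively. This diagram is $e\tau e'$, where
$\tau$ transposes $\ell_t$ and $\ell_{t+u}$. Now use Lemma~\ref{lem:rel}(i).
\end{proof}

Let $s,t$ be parallel. Let $p$ be the order of $t$ modulo $\la s\ra$ and $q$ the
order of $s$ modulo $\la t\ra$. Then $pt=\pm qs$ generates all relations between
$s$ and $t$, and $(p,q)\ne(1,1)$. Fix a coset $g+\la s,t\ra$. The $(s,t)$-cell at
$g+js+it$ has operator $a_ib_j$, where $a_i\in\B_s$ depends only on $i$ modulo
$p$ and $b_j\in\B_t$ only on $j$ modulo $q$. We call $(a_i)$ and $(b_j)$ the
{\em rings} of the coset, of lengths $p$ and $q$. By Lemma~\ref{lem:rel}(iii),
\begin{equation}\label{ring}
a_ib_j\in\R\ \text{ for all }i,j,\qquad
\sum_{i<p}a_i=p\cdot1,\qquad\sum_{j<q}b_j=q\cdot1.
\end{equation}
If $s,t$ are independent, the same notation gives infinite sequences $(a_i)$
and $(b_j)$ of rungs, which we call {\em rows}.

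\begin{lemma}\label{lem:row}
Let $(a_i)$ be a row of colour $s$.
\begin{itemize}
\item[(i)] If $|i-j|\ge2$, then $a_ia_j\in\R$.
\item[(ii)] Let $x$ be a rung of colour $s$ meeting a line of the row, and $h$ a
rung of another colour. If $xh$ or $(1+x)h$ is realizable, then $a_kh\in\R$ for
all $k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $i<j$. Switching the cells at $g+it$ and $g+s+jt$ gives $a_ia_jb_0b_1$.
Switching those at $g+s+it$ and $g+jt$ gives $a_ia_jb_1b_0$. The sum is $a_ia_j$.

For (ii), choose $a_i$ adjacent to $x$, and take $j$ large. By (i) and
Lemma~\ref{lem:prod}, the element $[xh,a_ia_j]=[(1+x)h,a_ia_j]=a_jh$ is
realizable. Hence so is $[a_jh,a_{j+1}a_k]=a_kh$.
\end{proof}

\begin{lemma}\label{lem:rank2}
Proposition~\ref{pro:local} holds if $\Lambda$ has rank at least $2$.
\end{lemma}

\begin{proof}
Call a relation among three colours {\em odd} if all three coefficients are odd.
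We claim that some triple of colours has rank at least $2$ and no odd relation.
Otherwise take two independent colours. Both triples containing them have an odd
relation, so the members of each are pairwise independent. Hence all four
triples have rank at least $2$, and so all have an odd relation. Every sum of
three colours then vanishes in $\Lambda/2\Lambda$. This forces
$\Lambda=2\Lambda$, which is impossible.

Let $z,t,u$ be such a triple. Its relations are the multiples of a single,
possibly trivial, relation $\alpha z+\beta t+\delta u=0$. We first find one
realizable rung.

\case{Case 1} Some coefficient is odd and some coefficient is zero.

Then two of the colours are parallel, and we may assume that their ring $(a_i)$
has odd length $p$. By (\ref{ring}), $b_0=\sum_ia_ib_0\in\R$. This is a rung
unless $q=1$. If $q=1$, then $a_0=a_0b_0$ is a realizable rung.

\case{Case 2} Some coefficient is odd and none is zero.

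The three colours are pairwise independent, and we may name them so that
$\beta+\delta$ is odd. Let $xh$ be the operator of the $(z,t)$-cell at $0$, with
$h\in\B_t$. By Lemma~\ref{lem:row}(ii), $x'h\in\R$ for every $x'$ in the row of
$x$, and then for every $x'$ in the row of type $(z,u)$ through $\beta t$. These
two rows contain a closed walk of odd length $|\beta|+|\delta|$. So $h\in\R$ by
Lemma~\ref{lem:rel}(iii).

\case{Case 3} All coefficients are even.

At most one pair of the triple is parallel, so we may assume that $z$ is
independent of $t$ and $u$. Take the recolouring of Lemma~\ref{lem:twist}. Let
$(e_i)$ and $(e'_i)$ be the rows of type $(z,t)$ with $e_0=e$ and $e'_0=e'$. They
have no common line, since $u\notin\la z,t\ra$. For $i,j\in\{4,-4\}$, switch in
addition the $(z,t)$-cells at $-z+it$ and at $2z+u+jt$. The operator is
$$e_ie_0(1+f)e'_0e'_j\cdot Q_{ij}\cdot h,\qquad Q_{ij}\in\B_t.$$
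The added cells contribute rungs adjacent to $b$ and to $b'$, which come before
or after them according to the signs of $i$ and $j$. Hence $\sum_{i,j}Q_{ij}=1$
by Lemma~\ref{lem:rel}(ii).

Apply Lemma~\ref{lem:cancel} to the pairs $e_0,e_{-1}$ and $e_{\pm4},e_{\pm5}$
and $e_8,e_9$, and then to the corresponding pairs in the row $(e'_i)$. Its
hypotheses hold by Lemmas~\ref{lem:prod} and~\ref{lem:row}(i), since $f$ commutes
with $e_{-1}$, $e'_{-1}$ and the distant rungs. We get $(1+f)Q_{ij}h\in\R$, and
summing gives $(1+f)h\in\R$. The rung $f$ lies in a row of type $(z,u)$, so
$fh\in\R$ by Lemma~\ref{lem:row}(ii). Thus $h\in\R$.

\medskip
In all cases some colour, say $t$, has a realizable type $(t,u)$. Let $s$ be
independent of $t$. A rung $a(\ell,\ell+s)$ of colour $t$ is adjacent to one of
$a(\ell,\ell\pm u)$, since $2s\notin\la t\ra$. So $(s,t)$ is realizable by (O1)
and (\ref{strip}).

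Call a colour $v$ {\em absorbing} if $(v,v')$ is realizable for some $v'$
independent of $v$. Every rung of such a colour is adjacent to a realizable
rung, so all types $(v'',v)$ are realizable by (O1) and (\ref{strip}). In
particular, every colour independent of an absorbing colour is absorbing. Now
$s$ is absorbing, hence so is $t$, and every colour is independent of $s$ or of
$t$. So all colours are absorbing and all types are realizable.
\end{proof}

For the rest of the section $\Lambda$ has rank $1$, so that $\R$ is an algebra.
The number of $s$-lines is $\sigma(s)|T|$. We call $s$ {\em wide} if this number
is at least $3$. At most two colours are not wide. Let $z$ be a colour of
maximal slope. The four colours are pairwise incongruent modulo $\la z\ra$.
Hence $z$ is wide, and $t\notin\la z\ra$ for $t\ne z$.

\begin{lemma}\label{lem:plane}
Let $(a_i)$ and $(b_j)$ be the rings of a coset of $\la s,t\ra$, of lengths $p$
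and $q$.
\begin{itemize}
\item[(i)] If $p\ge3$, then $a_ia_j\in\R$ for all $i,j$.
\item[(ii)] If $p=q=2$, then $a_0+b_0\in\R$.
\item[(iii)] Let $p\ge2$ and $x+y\in\R$, where $x$ is a rung of colour $s$
adjacent to $a_0$, and $y$ is $0$ or a rung of a colour other than $s,t$. Then
the type $(s,t)$ is realizable.
\item[(iv)] If one rung of colour $s$ is realizable, then all are.
\end{itemize}
\end{lemma}

\begin{proof}
We may take the coset to be $\la s,t\ra$. Note that $pt=qs$.

(i) If $q=1$, then $a_i\in\R$. If $q\ge3$, then
$a_ia_j=(a_ib_0)(a_jb_1)+(a_ib_1)(a_jb_0)$. Let $q=2$ and $0<m<p$, and switch the
cells at $s$ and at $mt$. On the $t$-line through $s$ their edges start at
positions $0$ and $m$, respectively, and on the $t$-line through $0$ at positions
$p$ and $m$. By (O2) the operator is $a_0a_m$ or $a_ma_0$. These two differ by a
scalar, so (i) follows by translation.

(ii) Here $2s=2t$, so $0,s,s-t,t$ is a $4$-cycle with alternating colours.
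Interchanging its colours transposes two $s$-lines and two $t$-lines. Thus
$(1+a_0)(1+b_0)\in\R$, and we subtract $1+a_0b_0$.

(iii) If $p\ge3$, then $[x+y,a_0a_1]=a_1+\varepsilon a_0\in\R$ with
$\varepsilon\in\mathbb F_2$. Multiplying on the right by $a_0a_1$ gives $a_1$. If
$p=2$, then $[x+y,a_0b_j]=b_j\in\R$. Now $a_0$ equals $a_0b_0$ if $q=1$, equals
$(a_0+b_0)+b_0$ if $q=2$, and equals $[a_0b_0,b_1]$ if $q\ge3$.

(iv) Every rung of colour $s$ is equal or adjacent to a translate of the given
one, so (iii) applies.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $(a_i)$ be a ring of colour $s$ and length $p\ge4$, and let $h\notin\R$ be a
rung of another colour. Suppose that $xh\in\R$ for a rung $x$ of colour $s$ that
meets a line of the ring but is not one of the $a_i$. Then $a_ih\in\R$ for all
$i$.
\end{lemma}

\begin{proof}
The space $M=\{P\in\B_s: Ph\in\R\}$ contains $x$ but not $1$. By
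Lemma~\ref{lem:plane}(i) it is closed under commutators with all $a_ia_j$. Put
$\varepsilon_i=[x,a_i]\in\mathbb F_2$. Then
$\varepsilon_ia_j+\varepsilon_ja_i\in M$ for all $i,j$. The rung $x$ meets one
line or two nonconsecutive lines of the ring, so two or four of the
$\varepsilon_i$ equal $1$.

If all of them equal $1$, then $p=4$ and $x$ forms a triangle with some $a_i$
and $a_{i+1}$. This gives $1=x+a_i+a_{i+1}\in M$, a contradiction. So $M$
contains some $a_j$, and two consecutive ones if $p=4$. Together with $a_j$ it
contains $[a_j,a_{j+1}a_k]=a_k$ for every $a_k$ disjoint from $a_j$. Repeating
this step reaches the whole ring.
\end{proof}

\begin{lemma}\label{lem:wide}
Some wide colour has a realizable rung.
\end{lemma}

\begin{proof}
Suppose not. We derive a contradiction in four steps.

\case{Step 1} {\em If $s$ is wide and $t\ne s$, then $p$ and $q$ are even and not
both $2$. If $s=z$, then $p\ge4$.}

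If $p=1$, then $t$ is wide and the rung $b_0=a_0b_0$ is realizable. So $p\ge2$.
If $q$ is odd, then $a_0=\sum_ja_0b_j\in\R$. If $p$ is odd, then
$a_0=\sum_ia_0a_i\in\R$ by Lemma~\ref{lem:plane}(i). If $p=q=2$, then some colour
$u$ lies outside $\la s,t\ra$, because $s$ is wide. The type $(s,u)$ is then
realizable by Lemma~\ref{lem:plane}(ii) and (iii). Finally, $p\ge q$ when $s=z$,
since $p\sigma(t)=q\sigma(z)$.

\case{Step 2} {\em If $y$ is a rung of a wide colour $t\ne z$ and $w$ is a rung
of colour $z$, then $yw\in\R$.}

First let $y$ have type $(t,z)$. By (\ref{ring}) the claim holds for all $w$ in
one ring. Two rings of colour $z$ with a common line either coincide or have no
common rung, and all these rings have length at least $4$. Since $Y$ is
connected, repeated use of Lemma~\ref{lem:spread} with $h=y$ gives the claim for
all $w$.

Now fix $w$, and let $y$ have type $(t,u)$ with $u\ne z$. Suppose that the ring
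of $y$ has length at least $4$. Either it consists of rungs of type $(t,z)$, or
Lemma~\ref{lem:spread} applies with $h=w$ and with $x$ of type $(t,z)$. In both
cases $yw\in\R$. If the ring of $y$ has length $2$, then the other ring $(b_j)$
of the same coset has length at least $4$ by Step~1. So $u$ is wide, and
$b_1w\in\R$ by the case just treated. Hence $yw=[yb_0,b_1w]\in\R$.

\case{Step 3} {\em Every relation among the four colours has even coefficients.}

For each colour $s$, consider the graph on the $s$-lines in which $\ell$ is
joined to $\ell+t$ for the colours $t\ne s$. By Step~1 it has no loop if $s$ is
wide. If it then had an odd closed walk, we could sum the products from Step~2
along the walk. By Lemma~\ref{lem:rel}(iii), this would give a realizable rung of
a wide colour.

If $s$ is not wide, then Step~1 shows that $\la s\ra$ contains no wide colour.
In particular there are exactly two $s$-lines. Any other colour in $\la s\ra$
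would have at least four lines, so every other colour interchanges the two
$s$-lines.

Thus all four graphs are bipartite. This means that in any relation the sum of
any three coefficients is even, and so all four coefficients are even.

\case{Step 4} By Step~3, all colours are wide. Every product of two rungs is now
realizable. For rungs $y,y'$ of colours other than $z$, take adjacent rungs
$w,\bar w$ of colour $z$ and write $yy'=(yw)(y'\bar w)+(y\bar w)(y'w)$. For two
rungs of colour $z$, use the same identity with adjacent rungs of another colour.

Let the colours be $z,t,u,v$. By Lemma~\ref{lem:twist}, $e(1+f)e'bb'h\in\R$. The
product $efe'bb'h$ of six rungs is realizable, so $ee'bb'h\in\R$. Pair each of
$e,e',b,b'$ with a rung of type $(z,v)$ or $(t,v)$ at one of its lines, and take
two adjacent rungs of colour $v$ as $w,\bar w$. By Step~3, different pairs have no
common line. Two applications of Lemma~\ref{lem:cancel} give $h\in\R$, a
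contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:local}]
By Lemma~\ref{lem:rank2} we may assume that $\Lambda$ has rank $1$. By
Lemmas~\ref{lem:wide} and~\ref{lem:plane}(iv), all rungs of some wide colour $t$
are realizable. Each of them has an adjacent rung, so if $t\ne z$, then $(z,t)$ is
realizable by (O1) and (\ref{strip}). Therefore all rungs of colour $z$ are
realizable, and (\ref{strip}) applies to each of them. In particular all types
$(s,z)$ are realizable.

Now let $s,t\ne z$, and let $ab$ be the operator of the $(s,t)$-cell $Q$ at $0$,
where $a$ is a rung of type $(s,t)$. If $s\in\la t\ra$, then $b=1$ and we are
done. Otherwise we switch $Q$ together with one $(t,z)$-cell, and remove the
resulting rung of colour $z$ by (\ref{strip}).

If $z\in\la t\ra$, then $z=mt$ with $m\ge2$. We use the $(t,z)$-cell at $-t$. It
reverses a segment containing the edge $\{0,t\}$ of $Q$, so the two switches
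together transpose two $t$-lines. Thus $a(1+b)\in\R$, and we add $ab$.

If $s+z\in\la t\ra$, then $s+z=mt$ with $m\ge2$, by comparing slopes. We use the
$(t,z)$-cell at $t-z$. It follows $Q$ on the $t$-line through $0$ and precedes $Q$
on the $t$-line through $s$. So $a\in\R$ by (O2).

In the remaining case the $t$-lines through $0$, $s$ and $-z$ are distinct. The
$(t,z)$-cells at $-t-z$ and at $t-z$ give $a\bar bb\in\R$ and $ab\bar b\in\R$,
with $\bar b$ adjacent to $b$. Their sum is $a$.
\end{proof}

\section{Analysis with respect to the quotient graphs $X_{\gamma_s}$}
\label{sec:quot}

We return to a finite graph $X=\Cay(A,S)$ with no involution in $S$. Let $Q$ be
an $(s,t)$-cell with $t\notin\la s\ra$. An edge set $\Omega\supseteq Q$ is a
{\em gadget for $Q$} if it has the following property. Suppose that $(H_c)$ is a
family of Hamilton cycles of $X$, indexed by the colours and not necessarily
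edge-disjoint, with
$$H_s\cap\Omega=(F_s\cap\Omega)\,\triangle\,Q,\qquad
H_c\cap\Omega=F_c\cap\Omega\quad(c\ne s).$$
Then there are Hamilton cycles $H'_c$ with
$H'_c\setminus\Omega=H_c\setminus\Omega$ such that each edge of $\Omega$ lies in
exactly one $H'_c$. A translate of a gadget is a gadget for the translated cell.

\begin{proposition}\label{pro:gadget}
There is an absolute constant $r$ with the following property. If $s,t,u,v$ are
distinct colours of order at least $r$ and $t\notin\la s\ra$, then the
$(s,t)$-cell at $0$ has a gadget with at most $r$ edges, all having colours in
$\{s,t,u,v\}$.
\end{proposition}

\begin{proof}
Otherwise, for each $n$ there is a counterexample $X_n=\Cay(A_n,S_n)$ to the
statement with $r=n$. Let $N_n\le\ZZ^4$ be the group of relations among its four
colours. Pass to a subsequence along which each vector of $\ZZ^4$ is eventually
in $N_n$ or eventually outside $N_n$. The vectors of the first kind form a
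subgroup $N$. As $N$ is finitely generated, $N\le N_n$ for large $n$. Then
$\Lambda=\ZZ^4/N$ is a group as in Section~\ref{sec:local}, and
$t\notin\la s\ra$ in $\Lambda$. The natural homomorphisms $\Lambda\to A_n$ are
eventually injective on any given finite set.

Let $Q$ be the $(s,t)$-cell at $0$ in $Y$, and let $a$ be its rung of colour $s$.
By Proposition~\ref{pro:local}, $a$ is the sum of the operators of finitely many
recolourings. This identity holds in $\bigotimes_c\B(L_c)$ for suitable finite
nonempty sets $L_c$ of $c$-lines. Choose a segment on each of these lines, so
that the union $\Omega$ of the segments contains $Q$ and all changed edges. For
large $n$ we identify $\Omega$ with its image in $X_n$.

Let $(H_c)$ be as in the definition of a gadget. For each of the four colours
$c$, the set $H_c\setminus\Omega$ forms paths that pair up the ends of the
$c$-segments and cover all vertices not interior to these segments. Call this
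pairing $\mu_c$, and put $\chi=\bigotimes_c\chi_{\mu_c}$. Since all $H_c$ are
Hamilton cycles, $\chi(a)=1$. Hence $\chi$ takes the value $1$ on the operator of
one of the recolourings, say $\rho$. This says that $H_c\setminus\Omega$, together
with the edges of $\Omega$ that $\rho$ colours $c$, is a Hamilton cycle for each
of the four colours. The other $H_c$ avoid $\Omega$ and are left unchanged. So
$\Omega$ is a gadget for all large $n$, a contradiction.
\end{proof}

Assume now the hypotheses of Theorem~\ref{the:main}, with $C=2^\kappa$ and
$\kappa\ge1$. If every element of $S$ generates $A$, then the $F_s$ form a
Hamilton decomposition. Otherwise (\ref{cut}) shows that $|A|>C$ and that all
elements of $S$ have order greater than $C$. So we may assume that there are
$d=|S|/2\ge4$ colours, all of order greater than $C$.

A {\em chain} for the colour $s$ is a sequence of subgroups
$$\la s\ra=K_0<K_1<\dots<K_m=A,\qquad K_l=K_{l-1}+\la t_l\ra,$$
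where the $t_l$ are colours. Its $l$-th {\em step} has {\em direction} $t_l$ and
{\em weight} $1/|K_{l-1}|$. The weights in one chain sum to at most $2/C$.

\begin{lemma}\label{lem:chain}
Chains can be chosen for all colours so that, for each colour $t$, the steps with
direction $t$ have total weight at most $(2\kappa+8)/C$.
\end{lemma}

\begin{proof}
A step starting from a subgroup $K$ has {\em class} $j$ if $2^j\le|K|<2^{j+1}$.
Then $j\ge\kappa$, and each chain has at most one step of each class. We build
the chains one step at a time. Among the $o(K)=|S\setminus K|/2$ colours outside
$K$, we choose as direction one that has so far been used least often in the
class of the step. It has been used in this class fewer than $d/o(K)$ times.

Let $n_j$ be the final number of steps of class $j$ with direction $t$. Then
$n_j\le d$. By (\ref{cut}) we have $d/o(K)\le|K|/C$, so $n_j\le2^{j+1}/C+1$. If
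$2^{j+1}\le d$, then $o(K)>d/2$ and so $n_j\le2$. At most $\kappa+1$ classes
satisfy $d/2<2^j<Cd$. Therefore
$$\sum_j\frac{n_j}{2^j}\le\sum_{j\ge\kappa}\frac2{2^j}+\frac{2(\kappa+1)}C
+\sum_{2^j\ge Cd}\frac d{2^j}\le\frac{2\kappa+8}C.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Let $r$ be as in Proposition~\ref{pro:gadget}. Choose $\kappa$ so large that
$C=2^\kappa\ge r$ and that $\lambda=(2\kappa+16)/C$ satisfies $8r^2\lambda\le1$.
Take the chains of Lemma~\ref{lem:chain}, and order the colours cyclically.

For the $l$-th step of the chain of $s$, choose $u,v\ne t_l$ among the three
colours following $s$. Fix a gadget for the $(s,t_l)$-cell at $0$ with at most $r$
edges and with colours in $\{s,t_l,u,v\}$. We say that the step {\em involves}
these four colours. A given colour plays the role of $s$, $u$ or $v$ in at most
four chains. So the steps involving it have total weight at most
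$(2\kappa+8)/C+8/C=\lambda$.

For the same step put $h=|K_l:K_{l-1}|$, and choose a representative $g$ of each
coset of $K_l$. The {\em sites} of the step are the cosets $g+it_l+K_{l-1}$ with
$0\le i\le h-2$. For each site of each step, independently, choose a uniformly
random point of the site and translate the gadget of the step by it.

An edge lies in at most $r$ translates of a gadget, and the sites of one step are
disjoint. Hence the expected number of chosen gadgets containing a given edge is
at most $r\lambda$. For each two sites and each choice of a point in both that
makes their gadgets share an edge, consider the event that this choice is made.
The events involving a given site have total probability at most $r^2\lambda$.
Each event is mutually independent of those involving neither of its two sites,
and $2r^2\lambda\le1/4$. By Proposition~\ref{pro:lll}, the points can be chosen
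so that all gadgets are pairwise edge-disjoint.

For each colour $s$, let $H_s$ be the symmetric difference of $F_s$ with the
cells of all gadgets belonging to the chain of $s$. These cells correspond to
the edges of a spanning tree of the quotient $X_{\gamma_s}$ of $X$ by the orbits
of $\gamma_s$. Indeed, if the cycles before step $l$ span the cosets of
$K_{l-1}$, then in each coset of $K_l$ the cells of this step join the $h$ cycles
one after another. So $H_s$ is a Hamilton cycle.

An edge outside all gadgets lies in exactly one $H_c$. On each gadget the family
$(H_c)$ has the form required in the definition. We apply the defining property
to the gadgets one at a time. Since they are edge-disjoint, each application
leaves the family unchanged on the other gadgets. At the end we have $d$ Hamilton
cycles, and every edge of $X$ lies in exactly one of them.
\end{proof}

\end{document}
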